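# Nonintegrability of the Saturable Discrete Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Schrödinger lattice with a saturable nonlinearity is proved to be nonintegrable, as conjectured by Khare, Rasmussen, Samuelsen and Saxena. On any connected lattice with three or more sites, and for all nonzero parameter values, every meromorphic first integral is a function of the Hamiltonian and the power. The integral may be multivalued around the singularities of the equation, and no growth condition is imposed. The result extends to a general class of saturable nonlinearities. We also show that the infinite chain has no smooth local conservation laws beyond energy and power.

---

Light in an array of waveguides with a saturating refractive index is commonly modelled by the discrete nonlinear Schrödinger (DNLS) equation

$$i\dot\psi_n+(\psi_{n+1}+\psi_{n-1}-2\psi_n)+\frac{\nu|\psi_n|^2}{1+\mu|\psi_n|^2}\psi_n=0,\tag{1}$$

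where $\nu$ and $\mu$ are real and nonzero. On a ring of $N$ sites it conserves

$$\mathcal H=\sum_n\Big[|\psi_n-\psi_{n+1}|^2-\frac\nu\mu|\psi_n|^2+\frac{\nu}{\mu^2}\ln(1+\mu|\psi_n|^2)\Big],\qquad \mathcal P=\sum_n|\psi_n|^2 .\tag{2}$$

Khare *et al.* [1] found exact dn, cn and sech solutions of Eq. (1), with frequency $\omega=2-\nu/\mu$ and arbitrary position. The energy of the sech solution depends on its position. From this Peierls-Nabarro barrier they inferred that the model is probably nonintegrable.

The barrier cannot decide the question. Melvin *et al.* [2] showed that pinning is governed by $\mathcal H-\omega\mathcal P$, which is constant along the exact family, and the authors of Ref. [1] later reported a vanishing effective barrier [3]. Moreover, the real stationary equation at this frequency is the integrable McMillan map [4]. For the cubic DNLS equation there are Melnikov results for weakly coupled trimers [5] and a multiscale obstruction to integrability [6]. We know of no published proof of nonintegrability for Eq. (1).

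We give one for the more general lattice

$$i\dot\psi_n+\sum_mJ_{nm}\psi_m+f(|\psi_n|^2)\psi_n=0,\qquad n=1,\dots,N,\tag{3}$$

under three assumptions.

- (a) $N\ge3$, the matrix $J$ is real and symmetric, $J_{nm}\ge0$ for $n\ne m$, and the nonzero bonds connect all sites.
- (b) $f$ is holomorphic for $|s|>R>0$, and $f(s)=f_\infty-g/s+O(s^{-2})$ with $f_\infty$ real and $g\neq0$.
- (c) The matrix $A=J+f_\infty$ has at least three distinct eigenvalues, or its largest eigenvalue $\lambda_*$ is nonzero.

Equation (1) satisfies them on every ring with $N\ge3$, and with the Laplacian of any connected graph of that size. Indeed $g=\nu/\mu^2$ and $\lambda_*=f_\infty=\nu/\mu$.

Treat $x=\psi$ and $y=\psi^*$ as independent complex vectors, and use the time $z=it$. Write $x\cdot y=\sum_n x_ny_n$ and $X_h=(\partial h/\partial y,-\partial h/\partial x)$. Then Eq. (3) is the flow of $X_H$, and it conserves

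$$H=y\cdot Ax+\sum_nV(x_ny_n),\qquad P=x\cdot y,\qquad\text{where } V'=f-f_\infty .$$

For Eq. (1), $H=-\mathcal H$. Let $\Omega$ be the universal cover of the region where all $|x_ny_n|>R$. In the coordinates $\ln x_n,\ln y_n$ it is a convex domain.

**Theorem 1.** *Assume (a)–(c). Every first integral $F$ that is meromorphic on $\Omega$ satisfies $dF\wedge dH\wedge dP\equiv0$. In particular, the lattice is not Liouville integrable by meromorphic integrals.*

The radius $R$ may be taken as large as we please. For Eq. (1) the theorem therefore covers every integral that continues meromorphically off the hypersurfaces $1+\mu x_ny_n=0$, whatever its branching or growth there. It also covers integrals involving $|\psi_n|$ and $\arg\psi_n$. The bound on $N$ is sharp, since $H$ and $P$ make the dimer integrable.

The infinite chain, which carries the sech solution, admits a statement in real variables.

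**Theorem 2.** *Let $q$ be a smooth real function of finitely many $\psi_n$, defined where $1+\mu|\psi_n|^2>0$. Suppose the sum $Q$ of its translates is conserved by Eq. (1) on all long rings, as it is when $q$ is the density of a local conservation law. Then $Q$ is a linear combination of $\mathcal H$, $\mathcal P$ and a constant.*

Theorem 2 is proved in the Appendix by the formal symmetry method [7]. Theorem 1 rests on the branching of solutions in complex time. This idea was developed by Kozlov [8] and Ziglin [9], and it underlies the poly-Painlevé test [10]. The perturbative criteria of Refs. [8,11] require the integral to be holomorphic or meromorphic in a small parameter. Here the small parameter is $1/P$, in which $F$ may have an essential singularity. We avoid any expansion of $F$ by passing to the vector fields generated by near-identity maps, a device familiar from holomorphic foliations [12].

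We begin with the large-power limit. Replace $x$ by $x/\varepsilon$, with $\varepsilon$ small and complex. The rescaled Hamiltonian is

$$H_\varepsilon=H_0-g\varepsilon\sum_n\ln(x_ny_n)+O(\varepsilon^2),\qquad H_0=y\cdot Ax .\tag{4}$$

It is holomorphic in $\varepsilon$ and equals $\varepsilon H-Ng\varepsilon\ln\varepsilon$. The flow of $H_0$ is $x(z)=e^{zA}x$, $y(z)=e^{-zA}y$.

Let $\Pi_\lambda$ be the spectral projections of $A$, let $\Lambda$ be its spectrum, and let $e_m$ be the unit vectors. Put

$$\Lambda_m=\{\lambda:\Pi_\lambda e_m\ne0\},\qquad \ell_m(z)=e^{-zA}e_m .$$

Connectedness gives $|\Lambda_m|\ge2$. By the Perron-Frobenius theorem $\lambda_*$ is simple, with a positive unit eigenvector $\varphi$.

Fix a point $p=(x,y)$ with $P=1$ and the following properties.

- (G1) $x\cdot\Pi_\lambda e_m\ne0$ and $y\cdot\Pi_\lambda e_m\ne0$ for all $m$ and all $\lambda\in\Lambda_m$.
- (G2) $\prod_nx_n(z)y_n(z)$ has only simple zeros, and none at $z=0$.
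- (G3) $x$ is not parallel to any $\ell_m(z)$. If $\Lambda=\{\lambda_-,\lambda_*\}$, then $\Pi_{\lambda_-}x$ is not parallel to any $\Pi_{\lambda_-}e_m$.

Almost every point has these properties, and we rescale $y$ to get $P=1$. For example, a multiple zero at a given $z$ imposes two independent linear conditions, so the union over $z$ has measure zero. Property (G3) uses $N\ge3$.

A simple zero $a$ of $x_n(z)$ is locally a holomorphic function of the initial vector $x$, with $\nabla a=-e^{aA}e_n/x_n'(a)$.

**Lemma 1.** *The gradients of these zeros span $x^\perp=\{u:u\cdot x=0\}$.*

*Proof.* They lie in $x^\perp$. Let $u$ be orthogonal to all of them, and put $u(z)=e^{zA}u$. Then $u_n(z)/x_n(z)$ is entire. An entire quotient of functions of exponential type has exponential type [13]. By (G1) the quotient is bounded for large $|\mathrm{Re}\,z|$, so the Phragmén-Lindelöf principle bounds it in the remaining strip. Hence it is a constant $d_n$. The coefficient of $e^{\lambda_*z}$ gives $(\varphi\cdot u)\varphi_n=d_n(\varphi\cdot x)\varphi_n$. All $d_n$ are therefore equal, and $u$ is parallel to $x$. ∎

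Choose zeros $a_1,\dots,a_{N-1}$ with independent gradients. For each $m$ choose also a zero $b_m$ of $y_m(z)$, regarded as a function of $y$. One exists because $y_m(z)$ contains at least two exponentials. Call these functions $h_1,\dots,h_{2N-1}$. From their definition,

$$X_Ph_i=0,\qquad X_{H_0}h_i=-1.\tag{5}$$

Take a loop in the $z$ plane, based at $0$, that encircles $h_i$ once and no other zero in (G2). Follow the flow of $H_\varepsilon$ along it. To first order in $\varepsilon$, the displacement is the Hamiltonian vector of the differential

$$-g\varepsilon\oint\sum_n\Big[\frac{dx_n(z)}{x_n(z)}+\frac{dy_n(z)}{y_n(z)}\Big]dz=2\pi ig\varepsilon\,dh_i ,$$

where $dx_n(z)$ and $dy_n(z)$ are differentials with respect to the initial point. We thus obtain maps near $p$, holomorphic also in $\varepsilon$, of the form

$$M_i=\mathrm{id}+\delta X_{h_i}+O(\delta^2),\qquad\delta=2\pi ig\varepsilon .$$

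For a word $I=(i_1,\dots,i_k)$ of length $|I|=k\ge2$, put $h_I=X_{h_{i_1}}\cdots X_{h_{i_{k-1}}}h_{i_k}$. By Eq. (5), $h_I$ Poisson commutes with $P$ and $H_0$. The corresponding nested group commutator of the $M_i$ is

$$M_I=\mathrm{id}\pm\delta^{|I|}X_{h_I}+O(\delta^{|I|+1}).\tag{6}$$

For small $\varepsilon$ all these trajectories stay in $\Omega$. Each loop changes the sheet by adding $2\pi i$ to one logarithm. Such changes commute with each other and with the flow, so a commutator returns to its initial sheet. Consequently **$M_I$ preserves $P$, $H_\varepsilon$ and any fixed branch of $F$.**

We next show that the $h_I$ are plentiful. Write $j(h)=(dh(p),d^2h(p))$. The complex spans of $\{j(h_I):|I|\ge r\}$ decrease with $r$ and are finite dimensional. They therefore equal a fixed space $\mathcal V$ for all $r\ge r_0$, for some $r_0\ge2$.

Let $\mathcal Y=\{\eta:x\cdot\eta=1\}$. By Lemma 1, each $\eta\in\mathcal Y$ determines a unique linear combination $a^\eta$ of the $a_j$ with $\nabla a^\eta(x)=y-\eta$. Its Hessian $S_\eta$ at $x$ is affine in $\eta$. Differentiating Eq. (5) gives

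$$S_\eta x=\eta-y,\qquad S_\eta Ax=A(\eta-y).\tag{7}$$

The time-one flow $\Phi_\eta$ of $a^\eta$ subtracts $\nabla a^\eta$ from the second variable, and it sends $p$ to $(x,\eta)$. We shall use the covectors

$$\xi=\ell\cdot(dy-S_\eta\,dx),\qquad\text{with}\quad X_\xi=(\ell,S_\eta\ell),\tag{8}$$

for two kinds of pairs $(\ell,\eta)$ with $\eta\in\mathcal Y$.

**Case I:** Here $|\Lambda_m|\ge3$ and $\ell=\ell_m(z)$, with $\eta\cdot\ell=\eta\cdot A\ell=0$ and $\eta\cdot A^2\ell\ne0$. Two zeros of $\eta\cdot\ell_m(z)$ have merged.

**Case II:** Here $\ell=\Pi_{\lambda_0}e_m$, where $\lambda_0$ is the least or greatest element of $\Lambda_m$ and $\lambda_1$ is its neighbor in $\Lambda_m$. We require $\eta\cdot\ell=0$ and $\eta\cdot\Pi_{\lambda_1}e_m\ne0$. A zero has escaped to infinity.

Let $\Xi$ be the set of these covectors for which $\ell\notin\mathrm{span}(x,Ax)$.

**Lemma 2.** *For each $\xi\in\Xi$, the space $\mathcal V$ contains $(0,\xi\otimes\xi)$ and an element whose first component is $\xi$.*

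*Proof.* For $\eta$ near $y$ we have $b_m\circ\Phi_\eta=\sum_kX_{a^\eta}^kb_m/k!$. For $k\ge1$ the $k$th term is a polynomial in $\eta$ whose coefficients are combinations of the $h_I$ with $|I|=k+1$. Hence there is a polynomial $\pi(\eta)$ such that

$$j(b\circ\Phi_\eta)-\pi(\eta)\in\mathcal V\tag{9}$$

for $b=b_m$.

By (G3), the set $\mathcal Z=\{(\eta,z)\in\mathcal Y\times\mathbb C:\eta\cdot\ell_m(z)=0\}$ is an affine bundle over $\mathbb C$. Its subset $\mathcal Z^0$, where $\sigma=\eta\cdot\ell_m'(z)\ne0$, is therefore connected and dense. Each point of $\mathcal Z^0$ defines a germ $b$ of a simple zero, and $j(b\circ\Phi_\eta)$ is holomorphic on $\mathcal Z^0$. By the identity theorem, Eq. (9) holds on all of $\mathcal Z^0$.

With $\ell=\ell_m(z)$, implicit differentiation gives

$$\nabla b=-\frac{\ell}{\sigma},\qquad \nabla^2b=\frac{\ell\otimes\ell'+\ell'\otimes\ell}{\sigma^2}-\frac{(\eta\cdot\ell'')\,\ell\otimes\ell}{\sigma^3}.\tag{10}$$

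In Case I, approach the given point of $\mathcal Z$ from $\mathcal Z^0$, so that $\sigma\to0$. Then

$$\sigma\,d(b\circ\Phi_\eta)\to-\xi,\qquad\sigma^3j(b\circ\Phi_\eta)\to-(\eta\cdot A^2\ell)\,(0,\xi\otimes\xi).$$

Since $\pi$ stays bounded, Eq. (9) gives both assertions.

In Case II, call the given pair $(\ell_0,\eta_0)$ and put $\gamma=\lambda_1-\lambda_0$. Equation (10) remains valid if we replace $\ell_m(z)$ by

$$\ell(z)=e^{\lambda_0z}\ell_m(z)=\ell_0+e^{-\gamma z}\Pi_{\lambda_1}e_m+\cdots ,$$

also in the definition of $\sigma$. Let $z$ be real with $\gamma z\to+\infty$. By (G1), $x$ is not parallel to $\ell_0$, so we can choose $\eta(z)\to\eta_0$ in $\mathcal Y$ with $\eta(z)\cdot\ell(z)=0$. Then

$$\sigma\sim-\gamma e^{-\gamma z}\,\eta_0\cdot\Pi_{\lambda_1}e_m,\qquad \ell'=O(\sigma),\qquad\eta\cdot\ell''\sim-\gamma\sigma .$$

Thus $\sigma\,d(b\circ\Phi_\eta)\to-\xi$ and $\sigma^2j(b\circ\Phi_\eta)\to\gamma\,(0,\xi\otimes\xi)$, and we conclude as before. ∎

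Let $\mathcal T$ be the tangent space at $p$ to the common level set of $P$ and $H_0$. Its dimension is $2N-2$, because $x$ and $Ax$ are independent. Lemma 2 shows that $X_\xi\in\mathcal T$ for $\xi\in\Xi$. No such $\xi$ vanishes on $\mathcal T$. Otherwise it would be a combination of $dP$ and $dH_0$, which forces $\ell\in\mathrm{span}(x,Ax)$.

**Lemma 3.** *The vectors $X_\xi$, $\xi\in\Xi$, together with $X_{H_0}(p)$, span $\mathcal T$.*

*Proof.* Let $(v,w)$ be annihilated by $\Xi$ and by $dH_0$. By symplectic duality it suffices to show that $(v,w)$ is a combination of $X_P=(x,-y)$ and $X_{H_0}=(Ax,-Ay)$.

The affine map $\eta\mapsto w-S_\eta v$ on $\mathcal Y$ extends uniquely to a linear map $B^T$ on $\mathbb C^N$. Then $\xi(v,w)=\eta\cdot B\ell$. Put $\kappa=dP(v,w)$. Equation (7) and $dH_0(v,w)=0$ give $Bx=\kappa x-v$ and $BAx=-Av$. Hence

$$w=B^Ty,\qquad v=\kappa x-Bx,\qquad[A,B]x=\kappa Ax .\tag{11}$$

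If $B\in\mathrm{span}(1,A)$, these relations give $\kappa=0$ and the desired form of $(v,w)$. It remains to prove that $B\in\mathrm{span}(1,A)$.

Suppose first that $|\Lambda|\ge3$. By (G1), $\mathrm{span}(x,Ax)$ contains no eigenvector, so every covector of Case II lies in $\Xi$. For fixed $\ell$ the allowed $\eta$ span $\ell^\perp$. Therefore

$$B\,\Pi_{\lambda_0}e_m\in\mathbb C\,\Pi_{\lambda_0}e_m\quad\text{for }\lambda_0=\min\Lambda_m\text{ and }\lambda_0=\max\Lambda_m .\tag{12}$$

In Case I, both $x$ and $e_m$ have at least three spectral components. For all $z$ outside a discrete set, it follows that $\ell\notin\mathrm{span}(x,Ax)$ and $x\notin\mathrm{span}(\ell,A\ell)$. The allowed $\eta$ then span $\{\ell,A\ell\}^\perp$. By continuity,

$$B\ell_m(z)\in\mathrm{span}\big(\ell_m(z),A\ell_m(z)\big)\quad\text{for all }z.\tag{13}$$

When $|\Lambda_m|=2$, Eq. (13) follows from Eq. (12).

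The matrices obeying Eqs. (12) and (13) for all $m$ form a linear space that is invariant under conjugation by $e^{sA}$. This space is spanned by matrices with $[A,B]=\rho B$, $\rho$ real, so it is enough to treat those. Equation (13) at $z=0$ reads $Be_m=(\alpha_m+\beta_mA)e_m$.

Let $\rho>0$, and let $\lambda_0<\lambda_1$ be the two least elements of $\Lambda_m$. Since $B$ raises eigenvalues by $\rho$, Eq. (12) gives $B\Pi_{\lambda_0}e_m=0$. Hence $\Pi_\lambda Be_m=B\Pi_{\lambda-\rho}e_m=0$ for $\lambda=\lambda_0,\lambda_1$. Thus $\alpha_m+\beta_m\lambda$ has two zeros, and $B=0$. For $\rho<0$ use the two greatest elements.

For $\rho=0$, write $B=D_1+AD_2$ with diagonal $D_1,D_2$. Then $[A,D_1]+A[A,D_2]=0$. Adding the transpose gives $[A,[A,D_2]]=0$. Since $A$ is diagonalizable, $[A,D_2]=0$, and then $[A,D_1]=0$. By connectedness both diagonal matrices are scalar.

Suppose finally that $\Lambda=\{\lambda_-,\lambda_*\}$, as for the ring of three sites. By (G3) and Case II, each $\Pi_{\lambda_-}e_m$ is an eigenvector of $B$. These $N$ vectors span $\varphi^\perp$. Their only linear relation is $\sum_m\varphi_m\Pi_{\lambda_-}e_m=0$, and all $\varphi_m$ are nonzero. Hence $B$ is scalar on $\varphi^\perp$, and

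$$B=\alpha+\beta A+u\varphi^T,\qquad u\cdot\varphi=0 .$$

The last relation in Eq. (11) becomes $(\lambda_--\lambda_*)(\varphi\cdot x)u=\kappa Ax$. Its component along $\varphi$ gives $\kappa\lambda_*=0$. By assumption (c), $\kappa=0$, and so $u=0$. ∎

Iterating the maps (6) produces only real multiples of their leading terms. The phase of $\delta$ supplies the complex multiples.

**Lemma 4.** *There are an angle $\theta$ and finitely many words of length at least two such that the vectors $e^{i|I|\theta}j(h_I)$ span $\mathcal V$ over $\mathbb R$.*

*Proof.* Choose two complex bases of $\mathcal V$ among the $j(h_I)$, with every word of the second longer than every word of the first. Put $\zeta=e^{i\theta}$, and use coordinates on $\mathcal V$. Real independence of all these vectors is equivalent to the nonvanishing of the determinant with columns

$$\big(\zeta^{|I|}j(h_I),\ \zeta^{-|I|}\,\overline{j(h_I)}\big).$$

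This is a Laurent polynomial in $\zeta$. In its Laplace expansion, the highest power arises only when the upper halves are taken from the second basis. That coefficient is a product of two nonzero determinants. All but finitely many $\zeta$ therefore work. ∎

*Proof of Theorem 1.* Complete $(P,H_0)$ to holomorphic coordinates $(P,H_0,u)$ near $p$, with $u(p)=0$. For small $\varepsilon$, the functions $(P,H_\varepsilon,u)$ are also coordinates. They identify each local level set

$$\Sigma_{\varepsilon,E}=\{P=1,\ H_\varepsilon=E\}$$

with a fixed small ball $U\subset\mathbb C^{2N-2}$. Put $E_0=H_0(p)$.

On $\Sigma_{0,E_0}$ consider $X_{H_0}$, $iX_{H_0}$ and the fields $e^{i|I|\theta}X_{h_I}$ of Lemma 4. Regard them as real vector fields $Y_1,\dots,Y_D$ on $U$. Lemmas 2–4 give two facts.

- (i) The values $Y_i(0)$ span $\mathcal T$ over $\mathbb R$.
- (ii) For each $\xi\in\Xi$, some real combination of the $Y_i$ vanishes at $0$ and has linear part $N_\xi v=\xi(v)X_\xi$. Here $N_\xi^2=0$, and the range of $N_\xi$ on $\mathcal T$ is $\mathbb CX_\xi$.

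We claim that $F$ is constant on $\Sigma_{\varepsilon,E}$ whenever $\varepsilon\neq0$ is small, $\arg\delta$ is near $\theta$ and $E$ is near $E_0$, unless that set lies in the polar set of $F$. A branch of $\ln\varepsilon$ is fixed on this sector.

Suppose the claim fails. Then there are sequences $\varepsilon_k\to0$, $\arg\delta_k\to\theta$, $E_k\to E_0$ for which the restrictions $F_k$ are nonconstant meromorphic functions on $U$. Consider the fields of nonnegative quadratic forms

$$G_k=\frac{|dF_k|^2}{(1+|F_k|^2)^2}.$$

They are locally integrable. Indeed, if locally $F_k=f_1/f_2$, then $G_k$ is almost everywhere the Levi form of the plurisubharmonic function $\ln(|f_1|^2+|f_2|^2)$.

Each $G_k$ is invariant under the maps (6) and under the flow of $H_{\varepsilon_k}$ for the times $|\delta_k|$ and $i|\delta_k|$. After taking inverses where necessary, these maps have the form

$$W_{i,k}=\mathrm{id}+\tau_{i,k}\big(Y_i+o(1)\big),\qquad 0<\tau_{i,k}\to0 .\tag{14}$$

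They are holomorphic, so the error tends to zero locally uniformly with all derivatives. The iterates of $W_{i,k}$ of order $\lfloor s/\tau_{i,k}\rfloor$ converge in the same sense to the time-$s$ flow of $Y_i$.

By (i) there is a ball $U_1$ about $0$ on whose closure the $Y_i$ span, and such that a composition of their flows carries any point of that closure to $0$. Let $U_2$ be the concentric ball of half the radius. Approximating these compositions by the maps (14), and using compactness, we obtain

$$\int_{U_1}\mathrm{tr}\,G_k\le C\int_{U_2}\mathrm{tr}\,G_k\tag{15}$$

for large $k$, with $C$ independent of $k$. Normalize $G_k$ so that the left side equals $1$. A subsequence converges weakly on $U_1$ to a measure $G$ with values in the nonnegative forms. Equation (15) shows that $G\ne0$.

Pair the identity $W_{i,k}^*G_k=G_k$ with a test field, and transfer $W_{i,k}$ to the test field. Dividing the difference by $\tau_{i,k}$ and passing to the limit gives

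$$\mathcal L_{Y_i}G=0\tag{16}$$

in the sense of distributions, where $\mathcal L$ is the Lie derivative. Since the $Y_i$ span, Eq. (16) expresses every first derivative of $G$ linearly in terms of $G$, with smooth coefficients. Hence $G$ is smooth and obeys a homogeneous linear differential equation along every curve. In particular $G(0)\ne0$.

Now apply Eq. (16) at $0$ to the combination in (ii). It gives $G(N_\xi v,v')+G(v,N_\xi v')=0$. Taking $v'=N_\xi v$ yields $G(N_\xi v,N_\xi v)=0$. Since $G(0)$ is nonnegative, its kernel contains $\mathbb CX_\xi$ for every $\xi\in\Xi$.

The kernel also contains $\mathbb CX_{H_0}(p)$, because $dF_k$ annihilates $X_{H_{\varepsilon_k}}$. Lemma 3 now gives $G(0)=0$. This contradiction proves the claim.

In the original variables, $\Sigma_{\varepsilon,E}$ is a piece of the level set $P=1/\varepsilon$, $H=E/\varepsilon+Ng\ln\varepsilon$. As $\varepsilon$ and $E$ vary, these pieces fill an open subset of $\Omega$. There $dF\wedge dH\wedge dP=0$ off the polar set. The identity theorem extends this relation to all of $\Omega$. ∎

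In conclusion, the saturable DNLS equation is nonintegrable on every connected lattice with at least three sites, for all nonzero $\nu$ and $\mu$. The free position of the exact solutions of Ref. [1] is not accompanied by a meromorphic or local conserved momentum. That paper also suggested modifying the nonlinearity as a route to an integrable model. Theorem 1 closes this route for all lattices satisfying (a)–(c). Our results do not cover the cubic limit $\mu=0$. Nor do they exclude, on a fixed finite lattice, integrals that exist only on the real phase space and have no meromorphic continuation to $\Omega$.

## Appendix

Here we prove Theorem 2. The notation is independent of the main text, except that $f(s)=\nu s/(1+\mu s)$. Let $T$ be the lattice shift, put $s_n=|\psi_n|^2$, and define

$$a_n=a(s_n),\qquad a(s)=(sf)'-2,\qquad b_n=f'(s_n)\psi_n^2 .$$

Set $G_n=\partial Q/\partial\psi_n^*$. Differentiating $\dot Q=0$ with respect to $\psi_0^*$ gives

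$$\dot G_0=i(G_1+G_{-1}+a_0G_0-b_0G_0^*).\tag{A1}$$

Let $K_j=\partial G_0/\partial\psi_j$ and $L_j=\partial G_0/\partial\psi_j^*$. Let $r\ge0$ be the least integer such that both vanish for $j>r$. By symmetry of second derivatives they also vanish for $j<-r$. For $j\ge1$, differentiating Eq. (A1) gives

$$(T-1)K_{j-1}+(T^{-1}-1)K_{j+1}=-i\dot K_j+(a_j-a_0)K_j-b_j^*L_j+b_0L_j^*,\tag{A2}$$

$$(T+1)L_{j-1}+(T^{-1}+1)L_{j+1}=-i\dot L_j-(a_j+a_0)L_j+b_jK_j+b_0K_j^*.\tag{A3}$$

A function of finitely many sites that is invariant under a nonzero shift is constant. Taking $j=r+1$ therefore shows that $K_r=c$ is constant and $L_r=0$.

If $r\ge1$, then $c\ne0$, and $j=r$ gives

$$(T-1)K_{r-1}=c(a_r-a_0),\qquad(T+1)L_{r-1}=cb_r+c^*b_0 .$$

The alternating sum of the second equation over an even ring forces $c^*=(-1)^{r-1}c$. Consequently

$$K_{r-1}=c\sum_{k=0}^{r-1}a_k+\text{const},\qquad L_{r-1}=c\sum_{k=0}^{r-1}(-1)^{r-1-k}b_k .$$

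Suppose $r\ge2$. Take $j=r-1$ in Eq. (A2) and sum its translates over a ring. The left side sums to zero, and so does $(a_{r-1}-a_0)K_{r-1}$. The last two terms contribute

$$\mp c\sum_{d=0}^{r-1}(-1)^d\sum_nb_nb_{n+d}^*$$

respectively, and cancel. Hence $\sum_na_n$ is conserved. But if only $\psi_0$ and $\psi_1$ are nonzero, its time derivative is

$$2\,[a'(s_1)-a'(s_0)]\,\mathrm{Im}(\psi_0^*\psi_1).$$

This does not vanish identically, since $a(s)=\nu/\mu-2-(\nu/\mu)(1+\mu s)^{-2}$ is not affine. Thus $r\le1$.

If $r=1$, then $c$ is real, and replacing $Q$ by $Q+c\mathcal H$ reduces $r$ to $0$. For $r=0$ we have $G_0=c\psi_0+d$, where $d$ is constant and $c=\partial^2Q/\partial\psi_0\partial\psi_0^*$ is real. Subtracting $c\mathcal P$ leaves $G_n=d$. Equation (A1) becomes $(2+a_0)d=b_0d^*$. Only $b_0$ depends on the phase of $\psi_0$, so $d=0$. What remains of $Q$ is constant. ∎
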